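\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Gap and ratio bounds for triangles]{A short proof of the gap and ratio bounds for eigenvalues of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siudeja showed, using computer algebra, that the equilateral triangle has the largest Dirichlet spectral gap among triangles with a given inradius, and the largest ratio of the first two eigenvalues among acute triangles. We give a short proof that can be checked by hand. A concavity argument reduces the acute case to evaluating three linear functions at six points. A few more lines give the ratio bound for all triangles, a result of Arbon, Mannan, Psenka and Ragavan.
\end{abstract}

\maketitle

\section{Introduction}
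\noindent
This paper gives a short proof of two sharp inequalities for the first two eigenvalues $\lambda_1<\lambda_2$ of the Dirichlet Laplacian on a triangle. The letters $A$, $L$ and $R=2A/L$ stand for the area, the perimeter and the inradius, and $a,b,c$ for the side lengths.

The oldest sharp bound for triangles is due to P\'olya and Szeg\H{o} \cite{PS},
\begin{gather}\label{polya}
  \lambda_1A|_{Triangle}\geq\lambda_1A|_{Equilateral}=\frac{4\pi^2}{\sqrt3}.
\end{gather}
Here the equilateral triangle plays the part of the disk in the Faber--Krahn inequality. Later bounds for triangles can be found in \cite{F,FS,LS,LR} and in the recent computer-assisted work \cite{ELM}. The disk also maximizes $\lambda_2/\lambda_1$, by the theorem of Ashbaugh and Benguria \cite{AB}, and hence it maximizes $(\lambda_2-\lambda_1)R^2$. Siudeja found the triangular versions of these two facts.

\begin{theorem}[{\cite[Theorem 1.1]{S}}]\label{main}
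  Every triangle satisfies
  \begin{gather}\label{gap}
    (\lambda_2-\lambda_1)R^2|_{Triangle}\leq(\lambda_2-\lambda_1)R^2|_{Equilateral}=\frac{16\pi^2}{27},
  \end{gather}
  and every acute triangle satisfies
  \begin{gather}\label{ratio}
    \left.\frac{\lambda_2}{\lambda_1}\right|_{Triangle}\leq\left.\frac{\lambda_2}{\lambda_1}\right|_{Equilateral}=\frac73.
  \end{gather}
\end{theorem}

Our main goal is to prove Theorem \ref{main} by hand, with no use of the results of \cite{S}. At little extra cost we also recover the following extension, which was conjectured in \cite{S} and proved by Arbon, Mannan, Psenka and Ragavan.

\begin{theorem}[\cite{AMPR}]\label{all}
  Inequality \eqref{ratio} holds for every triangle.
\end{theorem}

Section \ref{scomp} compares our argument with the earlier ones. Section \ref{stech} sets up the concavity property on which it rests. Lower bounds for $\lambda_1$ and upper bounds for $\lambda_2$ are obtained in Sections \ref{slow} and \ref{sup}. The two theorems are deduced in Sections \ref{smain} and \ref{sall}.

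\section{Comparison of methods}\label{scomp}

The proof in \cite{S} uses five families of test functions on nine rectangles of parameters. It leads to polynomial inequalities in two variables, which are verified by a special algorithm run in Mathematica. Tall acute triangles also require a lower bound proved by repeated polarization. The paper \cite{AMPR} takes the acute case from \cite{S} and treats four more regions, again with the help of Mathematica.

We take $(a^2,b^2,c^2)$ as the parameters. In these variables $\lambda_1A^2$ and $L^2$ are concave, while our upper bounds are linear. Hence an inequality on a polygon of parameters has to be tested only at the vertices. Just one trigonometric integral is needed, since away from the equilateral triangle we use test functions with separated variables.

Besides the variational principles, the proof of Theorem \ref{main} quotes only the following classical facts:
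\begin{enumerate}
  \item inequality \eqref{polya};
  \item the low eigenvalues of the equilateral triangle, its half, and the right isosceles triangle (see \cite{M,PS});
  \item Elbert's theorem \cite{E} that the $k$-th positive zero $j_{\nu,k}$ of the Bessel function $J_\nu$ is concave in $\nu\geq0$, together with six tabulated zeros.
\end{enumerate}

Several of the ideas have been used before. Concavity by transplantation goes back to P\'olya and Schiffer \cite{PSc}. Laugesen and Siudeja \cite{LS} obtained lower bounds by interpolating between the equilateral triangle and two half-equilateral ones, and Lemma \ref{lower} is close to their argument. The test functions of Lemma \ref{near} appear in \cite{S}, and integrals equivalent to the one in its proof are recorded in \cite{LR}. Bessel test functions were applied to the first eigenvalue of triangles by Freitas \cite{F}. In \cite{AMPR}, convexity in each coordinate of a vertex is used to pass from a region to its boundary curves.

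\section{Transplantation and concavity}\label{stech}

Write $X=(a^2,b^2,c^2)$, with the sides in any order, and put
\begin{gather*}
  \Lambda_k=\frac{12A^2}{\pi^2}\lambda_k,\qquad m=\min\Bigl\{\Lambda_1,\frac43L^2\Bigr\}.
\end{gather*}
Inequalities \eqref{gap} and \eqref{ratio} become $\Lambda_2\leq\Lambda_1+\frac{16}9L^2$ and $\Lambda_2\leq\frac73\Lambda_1$. Both follow from
\begin{gather}\label{goal}
  \Lambda_2\leq\frac73m.
\end{gather}

When $c=1$ we place the vertices at $(0,0)$, $(1,0)$ and $(p,q)$, with $q>0$ and
\begin{gather}\label{pq}
  a^2=(1-p)^2+q^2,\qquad b^2=p^2+q^2.
\end{gather}
The affine map
\begin{gather*}
  (x,y)\mapsto\Bigl(p+\frac{3x+(1-2p)y}{2\pi},\ q-\frac{qy}\pi\Bigr)
\end{gather*}
takes the fixed triangle $\Omega=\{3|x|<y<\pi\}$ onto this one. By the chain rule, it turns the squared gradient, multiplied by $12A^2/\pi^2=3q^2/\pi^2$, into
\begin{align}
  Q_X(u)&=\frac43q^2u_x^2+3\Bigl(u_y+\frac{2p-1}3u_x\Bigr)^2\label{form1}\\
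  &=\frac{2a^2+2b^2-c^2}3u_x^2+2(b^2-a^2)u_xu_y+3c^2u_y^2.\label{form2}
\end{align}
By scaling, \eqref{form2} is valid for any $c$. Therefore
\begin{gather}\label{inf}
  \Lambda_1(X)=\inf_{0\neq u\in H^1_0(\Omega)}\frac{\int_\Omega Q_X(u)}{\int_\Omega u^2}.
\end{gather}
We use this formula to define $\Lambda_1$ for degenerate triangles ($q=0$) as well.

\begin{lemma}\label{concave}
  The triples $X$ of all triangles, possibly degenerate, form a convex cone. On this cone $\Lambda_1$, $L^2$ and $m$ are concave and homogeneous of degree one.
\end{lemma}
\begin{proof}
  The geometric means $ab$, $bc$, $ca$ are concave functions of $X$. Hence the triangle inequalities, such as $c^2\leq(a+b)^2$, define convex sets, and $L^2$ is concave. By \eqref{form2} and \eqref{inf}, $\Lambda_1$ is an infimum of linear functions. A minimum of two concave functions is concave.
\end{proof}

\section{The proofs of the lower bounds}\label{slow}

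We need lower bounds only for degenerate triangles and at the points
\begin{gather*}
  E=(1,1,1),\qquad I=(1,1,2),\qquad D=(0,1,1),\\
  F=4E+D=(4,5,5),\quad G=2E+5D=(2,7,7),\quad H=I+2D=(1,3,4).
\end{gather*}

\begin{lemma}\label{lower}
  A degenerate triangle with $c=1$ has $\Lambda_1\geq3$. Moreover,
  \begin{gather*}
    m(E)=12,\qquad m(I)=15,\qquad m(H)=28,\\
    m(D)\geq3,\qquad m(F)\geq55.4,\qquad m(G)\geq56.
  \end{gather*}
\end{lemma}
\begin{proof}
  If $q=0$, then \eqref{form1} is three times the squared derivative along a family of parallel lines, parametrized by $y$. Since $0<y<\pi$ in $\Omega$, the one-dimensional Poincar\'e inequality gives $\Lambda_1\geq3$.

  The points $E$, $I$, $H$ represent the equilateral, the right isosceles and the half-equilateral triangle. Their first eigenvalues are $16\pi^2/3$, $5\pi^2$, $28\pi^2/9$, so $\Lambda_1=12,15,28$. The triangle $F$ has area $2$, so \eqref{polya} gives $\Lambda_1(F)\geq32\sqrt3>55.4$. At $E,I,H,D,F$ the quantity $\frac43L^2$ is at least $12$, $15.5$, $29$, $5$, $55.8$, respectively. Finally $G=(1,3,4)+(1,4,3)$, hence $m(G)\geq28+28$ by Lemma \ref{concave}.
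\end{proof}

\section{The proofs of the upper bounds}\label{sup}

In the remaining sections we assume that $a\leq b\leq c$.

\subsection{Equilateral test functions}
We estimate the sum $\Lambda_1+\Lambda_2$, because this requires no mixed integrals of two test functions.

\begin{lemma}\label{near}
  We have $\Lambda_1+\Lambda_2\leq\frac{10}3U_1$, where $U_1=4.6(a^2+b^2)+2.8c^2$.
\end{lemma}
\begin{proof}
  For $X=E$ the form is $Q_E(u)=u_x^2+3u_y^2$, and the operator is $-\partial_x^2-3\partial_y^2$. Its first eigenfunction $\varphi$ on $\Omega$ is even in $x$ and has eigenvalue $12$. The function
  \begin{gather*}
    v=\sin5x\sin y-\sin4x\sin2y+\sin x\sin3y
  \end{gather*}
  vanishes on $\partial\Omega$, is odd in $x$, and has eigenvalue $28$. Let $t(u)=\int_\Omega u_x^2\big/\int_\Omega u^2$. Since $\varphi$ and $v$ are orthogonal, $\Lambda_1+\Lambda_2$ is at most the sum of their Rayleigh quotients for $Q_X$. The term $u_xu_y$ integrates to zero for both functions, by parity. Hence
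  \begin{gather*}
    \Lambda_1+\Lambda_2\leq40c^2-\frac23(2c^2-a^2-b^2)\bigl(t(\varphi)+t(v)\bigr),
  \end{gather*}
  and it is enough to show that $t(\varphi)+t(v)\geq23$.

  On the equilateral triangle $\varphi$ is invariant under rotation by $2\pi/3$, so its energy is the same in every direction. Thus $t(\varphi)=6$.

  The reflected copies of the equilateral triangle tile the plane, and $v^2$ is invariant under these reflections. So the mean of $v^2$ over $\Omega$ equals its mean $3/4$ over the plane, and $\int_\Omega v^2=\pi^2/4$. Multiplying the equation for $v$ by $xv_x$ and integrating by parts, we get the Rellich identity
  \begin{gather*}
    \int_\Omega v_x^2=\frac12\int_{\partial\Omega}xn_x\,Q_E(v)=4\int_0^{\pi/3}x\,v_x(x,3x)^2\,dx.
  \end{gather*}
  Here $n$ is the outer normal, and we used that $v_x+3v_y=0$ on the side $y=3x$. With $\theta=2x$ we have $v_x(x,3x)=-\frac32S(\theta)$, where $S=3\sin\theta-2\sin4\theta+\sin5\theta$. Now
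  \begin{align*}
    S^2=7&-2\cos\theta-\tfrac92\cos2\theta+3\cos4\theta+6\cos5\theta-2\cos8\theta-\tfrac12\cos10\theta\\
    &-6\cos3\theta-3\cos6\theta+2\cos9\theta.
  \end{align*}
  For $k\geq1$ the integral $\int_0^{2\pi/3}\theta\cos k\theta\,d\theta$ vanishes if $3$ divides $k$, and equals $\pm\frac{\pi}{\sqrt3k}-\frac3{2k^2}$ if $k\equiv\pm1\pmod3$. The terms containing $\sqrt3$ cancel, and
  \begin{gather*}
    t(v)=\frac9{\pi^2}\int_0^{2\pi/3}\theta S^2\,d\theta=\frac9{\pi^2}\Bigl(\frac{14\pi^2}9+\frac{6561}{1600}\Bigr)>17.\qedhere
  \end{gather*}
\end{proof}

\subsection{Test functions with separated variables}

\begin{lemma}\label{sep}
  Let $\ell$ be the length of any side, $\sigma=(L-\ell)/\ell$, and let $(n,k)$ be $(1,2)$ or $(2,1)$. Then
  \begin{gather*}
    \Lambda_2\leq\frac{3\ell^2}{\pi^2}j_{\nu,k}^2,\qquad\text{where}\quad\nu^2=\frac{n^2\pi^2}4\Bigl(\sigma^2-\frac23\Bigr)+\frac12,\quad\nu>0.
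  \end{gather*}
\end{lemma}
\begin{proof}
  Put the chosen side on the horizontal line at height $h=2A/\ell$ and the opposite vertex at the origin. The triangle consists of the points $(hs\sinh z,hs)$ with $0<s<1$ and $z_0<z<z_1$. The other two sides have lengths $h\cosh z_0$ and $h\cosh z_1$, so with $\tau=(z_1-z_0)/2$,
  \begin{gather*}
    \sigma=\frac{\cosh z_1+\cosh z_0}{\sinh z_1-\sinh z_0}=\coth\tau.
  \end{gather*}
  In the series for $\sinh^2\tau$ in powers of $\tau^2$, each coefficient after the first is at most a third of the preceding one. Hence $(3-\tau^2)\sinh^2\tau\leq3\tau^2$, that is,
  \begin{gather}\label{tau}
    \tau^{-2}\leq\sigma^2-\tfrac23.
  \end{gather}

  The area element is $h^2s\cosh z\,ds\,dz$, and
  \begin{gather*}
    h^2|\nabla u|^2=u_s^2-\frac{2\tanh z}su_su_z+\frac{u_z^2}{s^2}.
  \end{gather*}
  If $u=f(s)g(z)$ with $f(0)=f(1)=0$, the middle term integrates to zero, as $\int_0^1ff'=0$. Thus
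  \begin{gather}\label{quot}
    h^2\frac{\int|\nabla u|^2}{\int u^2}=\frac{\int_0^1(f'^2+\mu s^{-2}f^2)s\,ds}{\int_0^1f^2s\,ds},\qquad\mu=\frac{\int g'^2\cosh z\,dz}{\int g^2\cosh z\,dz}.
  \end{gather}
  Take $g=w/\sqrt{\cosh z}$, with $w$ in the span of $\sin\bigl(i\pi(z-z_0)/(2\tau)\bigr)$, $1\leq i\leq n$. Integration by parts and \eqref{tau} give
  \begin{gather*}
    \mu=\frac{\int\bigl(w'^2+(\frac12-\frac14\tanh^2z)w^2\bigr)\,dz}{\int w^2\,dz}\leq\frac{n^2\pi^2}{4\tau^2}+\frac12\leq\nu^2.
  \end{gather*}
  Take $f$ in the span of $J_\nu(j_{\nu,i}s)$, $1\leq i\leq k$. By Bessel's equation, the first quotient in \eqref{quot} is then at most $j_{\nu,k}^2$. The products $fg$ vanish on the boundary, and they are Lipschitz since $\nu>1$. They form a two-dimensional linear space, because one of the two spans is one-dimensional. The minimax principle gives $h^2\lambda_2\leq j_{\nu,k}^2$.
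\end{proof}

\begin{lemma}\label{far}
  Every triangle satisfies
  \begin{gather}
    \Lambda_2\leq U_2:=17a^2+6(b^2+c^2),\label{u2}\\
    \Lambda_2\leq U_3:=38a^2+3.5(b^2+c^2),\label{u3}\\
    \Lambda_2\leq8(a+b)^2+0.3c^2.\label{u4}
  \end{gather}
\end{lemma}
\begin{proof}
  For $\nu=3,4,5$, the tables \cite[Table 9.5]{AS} give, to four decimals,
  \begin{gather*}
    j_{\nu,1}-1.2\nu=2.7802,\ 2.7883,\ 2.7715,\\
    j_{\nu,2}-1.3\nu=5.8610,\ 5.8647,\ 5.8386.
  \end{gather*}
  Both functions are concave by \cite{E}. A concave function $\psi$ with $\psi(5)\leq\psi(3)\leq\psi(4)$ never exceeds $2\psi(4)-\psi(5)$. So for all $\nu\geq0$,
  \begin{gather*}
    j_{\nu,1}\leq1.2\nu+2.81,\qquad j_{\nu,2}\leq1.3\nu+5.9.
  \end{gather*}
  By the Cauchy--Schwarz inequality, $(\alpha\nu+\beta)^2\leq V\nu^2+K$ whenever $V,K>0$ and $\alpha^2/V+\beta^2/K\leq1$. Hence
  \begin{gather}\label{bessel}
    j_{\nu,2}^2\leq4\nu^2+60.5,\qquad j_{\nu,2}^2\leq\tfrac73\nu^2+127,\qquad j_{\nu,1}^2\leq\tfrac83\nu^2+17.17.
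  \end{gather}
  Since $3/\pi^2<0.304$, Lemma \ref{sep} turns a bound $j_{\nu,k}^2\leq V\nu^2+K$ into
  \begin{gather*}
    \Lambda_2\leq\frac{3n^2V}4(L-\ell)^2+\Bigl[0.304\Bigl(K+\frac V2\Bigr)-\frac{n^2V}2\Bigr]\ell^2.
  \end{gather*}
  The first two bounds in \eqref{bessel}, with $n=1$, $\ell=a$ and $(b+c)^2\leq2(b^2+c^2)$, give \eqref{u2} and \eqref{u3}. The third, with $n=2$ and $\ell=c$, gives \eqref{u4}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{smain}

\subsection{Acute and right triangles}
For these triangles all the coefficients in
\begin{gather*}
  X=(a^2+b^2-c^2)E+(c^2-b^2)I+(b^2-a^2)D
\end{gather*}
are nonnegative. Up to scale, $X$ therefore lies in the triangle $EID$. The segments $FI$ and $GH$ cut it into the three convex pieces $EIF$, $FIHG$ and $GHD$ (see Figure~\ref{fig}).

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=1.1]
    \draw (0,0) node[below] {$E$} -- (1.5,2.6) node[above] {$I$} -- (6,0) node[below] {$D$} -- cycle;
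    \draw (0.857,0) node[below] {$F$} -- (1.5,2.6);
    \draw (3.75,0) node[below] {$G$} -- (3.75,1.3) node[above right] {$H$};
    \draw (0.56,0.3) node {\small $U_1$} (2.3,0.8) node {\small $U_2$} (4.4,0.4) node {\small $U_3$};
  \end{tikzpicture}
  \caption{Acute and right triangles, with the bound used on each piece}
  \label{fig}
\end{figure}

The values at the vertices are listed below. The first and third rows of numbers come from Lemma \ref{lower}.
\begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|c|c|c|c|c|c|}
    \hline
    & $E$ & $I$ & $F$ & $H$ & $G$ & $D$\\
    \hline
    $m$ is at least & 12 & 15 & 55.4 & 28 & 56 & 3\\
    $U_1$ & 12 & 14.8 & 55.4 & & & \\
    \hline
    $\frac73m$ is at least & & 35 & 129 & 65 & 130 & 7\\
    $U_2$ & & 35 & 128 & 59 & 118 & \\
    $U_3$ & & & & 62.5 & 125 & 7\\
    \hline
  \end{tabular}
\end{center}
Each $U_i$ is linear, and $m$ is concave and homogeneous. Hence
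\begin{gather}\label{cells}
  U_1\leq m\text{ on }EIF,\qquad U_2\leq\tfrac73m\text{ on }FIHG,\qquad U_3\leq\tfrac73m\text{ on }GHD.
\end{gather}
On the first piece Lemma \ref{near} gives $\Lambda_2\leq\frac{10}3m-\Lambda_1\leq\frac73m$. On the other two, \eqref{goal} follows from Lemma \ref{far}. This proves both \eqref{gap} and \eqref{ratio} for acute and right triangles.

\subsection{Obtuse triangles}
Let $c=1$. In the notation of \eqref{pq}, an obtuse triangle has $1/2\leq p<1$ and $0<q<q_*=\sqrt{p(1-p)}$. Fix $p$. Then $X$ is an affine function of $q^2$, which runs from a degenerate triangle at $q=0$ to the right triangle $X_*=(1-p,p,1)$ at $q=q_*$. By the Cauchy--Schwarz inequality,
\begin{gather*}
  (a+b)^2\leq\frac{a^2}{1-p}+\frac{b^2}p=1+\frac{q^2}{q_*^2}.
\end{gather*}
So \eqref{u4} and \eqref{u3} give $\Lambda_2\leq W(q)$, where
\begin{gather*}
  W(q)=\begin{cases}
    8.3+8q^2/q_*^2&\text{if }p\leq3/4,\\
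    U_3=7p+41.5\bigl((1-p)^2+q^2\bigr)&\text{if }p>3/4.
  \end{cases}
\end{gather*}
We claim that
\begin{gather}\label{ends}
  W(0)\leq8.3,\qquad W(q_*)\leq\tfrac73m(X_*).
\end{gather}
If $p\leq3/4$, then $X_*$ lies between $I/2$ and $H/4$, so $m(X_*)\geq7$, while $W(q_*)=16.3<49/3$. If $p>3/4$, then $X_*$ lies between $H/4$ and $D$, and \eqref{cells} applies. In that case $W(0)$ is convex in $p$ and less than $8$ at $p=3/4$ and $p=1$. This proves \eqref{ends}.

The function $\Lambda_1+\frac{16}9L^2-W$ is concave in $q^2$. At $q=0$ it is at least $3+\frac{64}9-8.3>0$, and at $q=q_*$ it is at least $m+\frac43m-W\geq0$. It is therefore nonnegative in between, which gives \eqref{gap}. Theorem \ref{main} is proved.\qed

\section{The proof of Theorem \ref{all}}\label{sall}

Only obtuse triangles remain, and we keep the notation above. We need the bound of Freitas and Siudeja \cite{FS},
\begin{gather}\label{fs}
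  \Lambda_1\geq3(1+q)^2,
\end{gather}
which rests on an estimate of Hooker and Protter for rhombi \cite{HP}. For completeness, here is a proof. Steiner symmetrization does not increase $\lambda_1$ (see \cite{PS}). Symmetrizing about the $y$-axis and then about the $x$-axis turns the triangle into the rhombus $|\alpha|+|\beta|<\pi$, where $\alpha=2\pi x$ and $\beta=2\pi y/q$. Let $\kappa=\pi(1+1/q)$. Inside the rhombus the vector field
\begin{gather*}
  Z=\kappa\,\frac{(\sin\alpha,\sin\beta)}{\cos\alpha+\cos\beta}
\end{gather*}
is smooth and satisfies $\operatorname{div}Z-|Z|^2=\kappa^2$. For smooth $u$ with compact support we get $0\leq\int|\nabla u+uZ|^2=\int|\nabla u|^2-\kappa^2\int u^2$. Thus $\lambda_1\geq\kappa^2$, which is \eqref{fs}.

Let $q_0=2/13$, and note that $7(1+q_0)^2>9.31$. For $q\leq q_0$ we argue as in \cite{AMPR}. The triangle contains a rectangle with sides $1/3$ and $2q/3$, so
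\begin{gather*}
  \Lambda_2\leq\tfrac{27}4+108q^2\leq7(1+q)^2\leq\tfrac73\Lambda_1.
\end{gather*}
The middle inequality holds at $q=0$ and at $q=q_0$, and hence in between by convexity.

Suppose now that $q_0<q<q_*$. For every $p$ we have $W(q_0)\leq8.3+\frac{128}3q_0^2<9.31$. Therefore $\frac73\Lambda_1-W$ is nonnegative at $q_0$ by \eqref{fs}, and at $q_*$ by \eqref{ends}. It is concave in $q^2$, so $\Lambda_2\leq W\leq\frac73\Lambda_1$ on the whole interval.\qed

\end{document}
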